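\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tto}{\rightrightarrows}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Analytic structures on proper Lie groupoids]{Analytic structures on proper Lie groupoids by descending induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mart\'inez Torres' theorem that every proper Lie groupoid can be made real analytic.
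The groupoid is presented by compact group actions indexed by the nerve of a cover, and these are made analytic
one at a time, starting from the deepest overlaps.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Hilbert's fifth problem asks how much regularity a symmetry acquires from its algebraic structure alone.
For groups the answer is the best possible: a locally euclidean group is real analytic \cite{Gl,MZ}.
For smooth actions some hypothesis is needed, and properness is enough. Actions of compact Lie groups
can be made real analytic by work of Palais \cite{Pal} and of Matumoto and Shiota \cite{MS}, and Illman \cite{Il}
extended this to proper actions of arbitrary Lie groups. Orbifolds were treated by Kankaanrinta \cite{Ka}.

Proper actions and orbifolds are both described by proper Lie groupoids, that is, by Lie groupoids $\cG\tto M$ for which
$(t,s):\cG\to M\times M$ is a proper map. Our purpose is to give a simple proof of the following
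theorem of Mart\'inez Torres \cite{MT}:

\begin{theo}\label{thm:main}
Let $\cG\tto M$ be a proper Lie groupoid. Then $\cG$ and $M$ carry real analytic structures, compatible with their smooth
structures, for which all the structure maps are real analytic.
\end{theo}

Nothing is assumed about compactness or connectedness of the orbits, or about the number of orbit types.
Each orbit is a closed submanifold, and it is the image of a map of constant rank $t:s^{-1}(x)\to M$. So, as in \cite{MT}, one obtains:

\begin{corollary}
The base of a proper Lie groupoid has a compatible real analytic structure in which every orbit is a real analytic submanifold.
The same follows for the leaves of a foliation with proper holonomy groupoid, and for the symplectic leaves of a Poisson manifold
integrated by a proper symplectic groupoid.
\end{corollary}

By the linearization theorem \cite{Zu,CS}, a proper Lie groupoid is covered by charts which are actions of compact groups.
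Each chart can be made analytic, and the problem is to do so coherently. The proof in \cite{MT} enlarges a saturated open set that is
already analytic by one chart at a time. The new chart must be analytic where it meets the old set. To achieve this,
Zung's iterated averaging is shown to have an analytic limit, by means of local holomorphic groupoids, Kempf--Ness theory and
holomorphic Haar densities. That construction takes up most of \cite{MT}.

We avoid it by working in the opposite order: \emph{the overlaps are made analytic before the charts}.
Suppose that there are just two charts, given by actions of compact groups $K_1$ on $P_1$ and $K_2$ on $P_2$. The arrows between them form a manifold
$P_{12}$ with an action of $K_1\times K_2$. Each factor acts freely, and the quotients $P_{12}/K_2$ and $P_{12}/K_1$ are open subsets
of $P_1$ and $P_2$. Choose any invariant analytic structure on $P_{12}$. It descends to these two open subsets, and from there
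it extends to $P_1$ and to $P_2$. The two extensions are independent of each other, and each involves only a compact group action.
In general one does the same by descending induction over the nerve of a cover. Analytic structures are only ever pushed down
along principal bundles and never lifted, so the linearization theorem is needed only in the smooth category.

This order of construction is what is new here, and the ingredients have precedents. Systems of charts with product groups on the
overlaps were used for orbifolds by McDuff \cite{Mc} and Pardon \cite[Section 2.1.2]{Par}; we take compact groups in place of finite ones.
The passage from a slice to its saturation is the usual Morita equivalence, as in \cite{CS,MT}.
Our extension result for compact groups, Proposition \ref{pro:extension}, is a variant of the lemma in \cite[Section 5]{MT}.
We prove it in full by the classical method of modifying one chart at a time, using fine approximation
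as in Illman's work \cite{Il,Il2}. No result of \cite{MT}, and none of the equivariant theorems mentioned in the first paragraph, is assumed.

Section \ref{sec:compact} proves the extension result. Section \ref{sec:atlas} builds the system of charts and makes it analytic.
Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}.

Manifolds are Hausdorff, second countable and without boundary. Analytic means real analytic, and an analytic structure on a
smooth manifold is always understood to be compatible with the smooth structure.

\section{Extending analytic structures for compact group actions}\label{sec:compact}

In this section $K$ is a compact Lie group, with its unique analytic structure and its normalised Haar measure.
An \emph{analytic $K$-manifold} is an analytic manifold with an analytic action of $K$.

\subsection{Standard facts}
We use two elementary properties of quotients. Let $\pi:A\to B$ be a smooth surjective submersion, where $A$ is an analytic manifold.
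\begin{enumerate}
\item[(Q1)] If $B$ has an analytic structure making $\pi$ analytic, then $\pi$ has analytic local sections. So a map
$f$ out of $B$ is analytic if and only if $f\circ\pi$ is. In particular there is at most one such structure on $B$.
\item[(Q2)] Such a structure exists if $\pi$ is a principal $K$-bundle and the action on $A$ is analytic.
Its charts are the analytic local transversals to the orbits.
\end{enumerate}
We also use the following classical results.
\begin{enumerate}
\item[(A)] If $F:K\times N\to\R^m$ is analytic, then so is $\int_K F(k,\cdot)\,dk$. Indeed, by compactness the Taylor series of the
maps $F(k,\cdot)$ at a point converge on a common neighbourhood, uniformly in $k$.
\item[(R)] A closed subgroup $H\subset K$ is the stabiliser of a vector in some orthogonal representation of $K$. Every
representation of $H$ is contained in the restriction of an orthogonal representation of $K$ \cite[III.4.5, III.4.6]{BtD}.
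\item[(T)] A smooth map which is a local diffeomorphism at the points of a submanifold, and which embeds that submanifold, is an open embedding
on a neighbourhood of it. This is the usual tubular neighbourhood argument \cite[Chapter 4]{Hi}.
In the presence of a $K$-action preserving the submanifold, the neighbourhood can be taken invariant.
\item[(D)] The diffeomorphisms of a manifold form an open subset of its smooth self-maps in the strong $C^1$ topology
\cite[Chapter 2, Section 1]{Hi}.
\item[(W)] Let $N$ be an analytic manifold with a smooth Riemannian metric and Levi-Civita connection $\nabla$.
Let $e:N\to\R^m$ be smooth and let $\delta:N\to(0,\infty)$ be continuous. Then there is an analytic map $a:N\to\R^m$ such that
\[|\nabla^j(a-e)|(x)\leq\delta(x)\qquad\text{for all } x\in N \text{ and } 0\leq j\leq 1/\delta(x).\]
\end{enumerate}
For $N=\R^n$, statement (W) is Whitney's approximation theorem \cite[Lemma 6]{Wh}, \cite[Section 1.6]{Na}. In general, embed each component of $N$ as a
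closed analytic submanifold of some $\R^n$ by the Grauert--Morrey theorem \cite{Gr,Mo}, extend $e$ smoothly, approximate with a small enough tolerance, and restrict.

\subsection{Approximation on an invariant open subset}

\begin{lemma}\label{lem:approx}
Let $Z$ be a smooth $K$-manifold with an invariant Riemannian metric, and let $V\subset Z$ be an invariant open subset
with the structure of an analytic $K$-manifold. Let $e:Z\to W$ be a smooth equivariant map to an orthogonal representation, and let
$\varepsilon:Z\to(0,\infty)$ be continuous. Then there is a smooth equivariant map $e':Z\to W$ which is analytic on $V$ and satisfies
$|e'-e|\leq\varepsilon$ and $|de'-de|\leq\varepsilon$.
\end{lemma}

\begin{proof}
Apply (W) to $e|_V$ with the invariant function
\[\delta(x)=\min\Big\{1,\ \min_{k\in K}\varepsilon(kx),\ \dist(x,Z\setminus V)^2\Big\},\qquad x\in V.\]
Replace the resulting map $a$ by its average $\int_K k^{-1}a(kx)\,dk$. Then $a$ is equivariant, and it is analytic by (A). It still satisfies the
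bounds in (W), because the metrics and $\delta$ are invariant and $e$ is equivariant.

Let $u_j$ be the extension of $\nabla^j(a-e)$ by zero to $Z$. If $x\notin V$, then $|u_j(y)|\leq\dist(y,x)^2$ for all $y$ close enough to $x$,
so $u_j$ is differentiable at $x$ with zero derivative. Hence every $u_j$ is differentiable on all of $Z$, with $\nabla u_j=u_{j+1}$.
Thus $u_0$ is smooth, and we take $e'=e+u_0$.
\end{proof}

\subsection{Extension along an equivariant submersion}
Let $q:Q\to P$ be a smooth equivariant submersion from a smooth $K$-manifold to an analytic $K$-manifold. We call an analytic structure on an invariant
open subset of $Q$ \emph{admissible} if it makes both the action and $q$ analytic.

\begin{proposition}\label{pro:extension}
Any admissible structure on an invariant open subset $V\subset Q$, possibly empty, extends to an admissible structure on $Q$.
\end{proposition}

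\begin{proof}
\emph{Step 1. Each $y\in Q$ has an invariant open neighbourhood $Z$ with an admissible structure and an analytic equivariant embedding
$e:Z\to W$ in an orthogonal representation.}

Let $H$ be the stabiliser of $y$, and put $p=q(y)$ and $F=\ker d_yq$. Choose germs of maps
\[\kappa:(P,p)\to(T_pP,0),\qquad \lambda:(Q,y)\to(F,0),\]
with $\kappa$ analytic, $\lambda$ smooth, $d_p\kappa=\id$ and $d_y\lambda|_F=\id$. Averaging over $H$ preserves these properties and makes both maps
$H$-equivariant. Then $(\kappa\circ q,\lambda)$ is a smooth chart at $y$ in which $H$ acts linearly and $q$ is analytic.
In this chart, let $S$ be a small invariant ball about the origin in an $H$-invariant complement $E$ to $T_y(Ky)$.
By (T), the map $[k,v]\mapsto kv$ is a diffeomorphism from $K\times_H S$ onto an invariant open neighbourhood $Z$ of $y$.
The analytic structure of $K\times_H S$ given by (Q2) is admissible, since $q[k,v]=k\,q(v)$.

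By (R) there are orthogonal representations $W_1$ and $W_2$ of $K$, a vector $w_1\in W_1$ with stabiliser $H$, and an $H$-linear inclusion $E\subset W_2$.
Put $W=W_1\oplus W_2$ and $e[k,v]=(kw_1,kv)$. This is an embedding, being a restriction of the analytic diffeomorphism
$K\times_H W_2\to Kw_1\times W_2$.

\smallskip
\emph{Step 2. For such a $Z$, the structure on $V$ extends to an admissible structure on $V\cup Z$.}

Consider the analytic vector bundle over $Z$
\[\nu=\{(z,w)\in Z\times W\mid w\perp de(\ker d_zq)\}\]
and the analytic equivariant map
\[\theta:\nu\to P\times W,\qquad \theta(z,w)=(q(z),e(z)+w).\]
The two sides have the same dimension. Along the zero section $d\theta$ is injective, and there $\theta$ restricts to the embedding $(q,e)$.
By (T), $\theta$ maps an invariant neighbourhood of the zero section diffeomorphically onto an open set $\Omega\subset P\times W$.
Composing its inverse with $\nu\to Z$ gives an analytic equivariant map $r:\Omega\to Z$ with
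\[r\circ(q,e)=\id_Z,\qquad q(r(p',w))=p'\quad\text{for all }(p',w)\in\Omega.\]

Apply Lemma \ref{lem:approx} to $e$ and to the subset $V\cap Z$, \emph{with the analytic structure that comes from $V$}. If $\varepsilon$ is small enough, then
$(q,e')$ takes values in $\Omega$, and
\[f=r\circ(q,e'):Z\to Z\]
is so close to the identity in the strong $C^1$ topology that it is a diffeomorphism, by (D). It is equivariant and $q\circ f=q$.
Therefore the pullback by $f$ of the analytic structure of $Z$ is again admissible.

On $V\cap Z$ both $q$ and $e'$ are analytic for the structure of $V$. So $f|_{V\cap Z}$ is an analytic local diffeomorphism from the structure of $V$
to the structure of $Z$. This says that the pulled back structure agrees with that of $V$ on $V\cap Z$, and the two glue.

\smallskip
Finally, cover $Q$ by countably many sets $Z_1,Z_2,\dots$ as in Step 1, and extend successively to $V\cup Z_1\cup\dots\cup Z_n$.
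No step alters the structure already built, so the union is an admissible structure on $Q$.
\end{proof}

When $P$ is a point, the proposition says that an invariant analytic structure on an invariant open subset of a smooth $K$-manifold extends to the whole
manifold. We shall use this case as well as the general one.

\section{An atlas of compact group actions}\label{sec:atlas}

From now on $\cG\tto M$ is a proper Lie groupoid, with orbit space $X=M/\cG$. The product $gh$ is defined when $s(g)=t(h)$.

\subsection{Slices}
By a \emph{slice} we mean a submanifold $\Sigma\subset M$ transverse to the orbits, together with a smooth action of a compact Lie group $K$ on $\Sigma$
and an isomorphism of Lie groupoids $K\ltimes\Sigma\cong\cG|_\Sigma$ over the identity of $\Sigma$. We write $(k,y)$ for the corresponding arrow from $y$ to $ky$.
What we need from the smooth theory is the following.

\begin{theorem}[{\cite[Proposition 2.2, Theorem 2.3]{Zu}, \cite[Section 2]{CS}}]\label{thm:slice}
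The space $X$ is Hausdorff, and every point of $M$ lies in a slice.
\end{theorem}

Indeed, the restriction of $\cG$ to a small transversal through $x$ is a proper Lie groupoid with $x$ as a fixed point.
The linearization theorem identifies it near $x$ with the action groupoid of the isotropy group on an invariant ball in a representation.

The projection $M\to X$ is open, so $X$ is locally compact and second countable. The images of the slices form an open cover of $X$.
Choose a locally finite refinement $\{U_i\}$ by relatively compact open sets. Each $U_i$ then meets only finitely many of the others.
Let $M_i\subset M$ be the preimage of $U_i$. Intersecting a suitable slice with $M_i$ gives a slice $\Sigma_i$, with group $K_i$, whose saturation is $M_i$. Put
\[Q_i=s^{-1}(\Sigma_i),\qquad k\cdot g=g\,(k,s(g))^{-1}\quad(k\in K_i,\ g\in Q_i).\]
This is a smooth free action of $K_i$ on $Q_i$. The map $t:Q_i\to M_i$ is a surjective submersion by transversality.
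Its fibres are the $K_i$-orbits, because $t(g)=t(g')$ implies that $g'^{-1}g$ lies in $\cG|_{\Sigma_i}=K_i\ltimes\Sigma_i$. So it is a principal $K_i$-bundle.

\subsection{Overlaps}
Let $\cN$ be the nerve of the cover, that is, the set of nonempty finite sets of indices $I$ with $U_I=\bigcap_{i\in I}U_i\neq\emptyset$.
Each $I\in\cN$ is contained in only finitely many members of $\cN$. For $I\in\cN$ put $M_I=\bigcap_{i\in I}M_i$, $K_I=\prod_{i\in I}K_i$ and
\[Q_I=\Big\{g=(g_i)_{i\in I}\in\prod_{i\in I}Q_i\ \Big|\ t(g_i)\text{ is independent of }i\Big\}.\]
The common target defines a principal $K_I$-bundle $t:Q_I\to M_I$. The groupoid acts freely on $Q_I$ by $hg=(hg_i)_{i\in I}$,
and this action commutes with that of $K_I$. Let
\[q_I:Q_I\to P_I=Q_I/\cG\]
be the quotient map. Both $Q_I$ and $P_I$ map onto $U_I\subset X$. For example, $P_{\{i\}}=\Sigma_i$, and $P_{\{i,j\}}$ is the manifold of arrows from $\Sigma_j$ to $\Sigma_i$.

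\begin{lemma}\label{lem:atlas}
Let $I\in\cN$.
\begin{enumerate}
\item $P_I$ is a smooth $K_I$-manifold and $q_I$ is an equivariant submersion.
\item If $I\subsetneq J\in\cN$, then the forgetful maps $Q_J\to Q_I$ and $P_J\to P_I$ are principal $K_{J\setminus I}$-bundles over their images.
These images are the open subsets lying over $U_J$.
\item Let $R_I=Q_I\times_{P_I}Q_I$, and let $\gamma_I(g,g')$ be the unique arrow $h$ with $g=hg'$. Then
$\gamma_I:R_I\to\cG|_{M_I}$ is a principal bundle for the diagonal action of $K_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i\in I$. The $\cG$-orbit of $g\in Q_I$ contains exactly one tuple whose $i$-th entry is a unit, namely $g_i^{-1}g$. We identify $P_I$ with the set of such tuples.
It is a submanifold of $Q_I$, being the preimage of the units $\Sigma_i\subset Q_i$ under the submersion $Q_I\to Q_i$. The map
\[Q_I\to\{(h,p)\in Q_i\times P_I\mid s(h)=t(p)\},\qquad g\mapsto(g_i,\,g_i^{-1}g),\]
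is a diffeomorphism with inverse $(h,p)\mapsto hp$. It identifies $q_I$ with a pullback of the surjective submersion $s:Q_i\to\Sigma_i$.
So $q_I$ is a surjective submersion. It follows that the smooth structure of $P_I$ is independent of $i$, and that the action of $K_I$ descends to a smooth action. This proves (1).

Using the same index $i$ for $I$ and for $J$, we have
\[Q_J=Q_I\times_M Q_{J\setminus I},\qquad P_J=P_I\times_M Q_{J\setminus I}.\]
Thus both maps in (2) are pullbacks of the principal bundle $Q_{J\setminus I}\to M_{J\setminus I}$.

For (3), the map $(g,g')\mapsto(g_i\,g_i'^{-1},g')$ is a diffeomorphism from $R_I$ onto $\{(h,g')\in\cG\times Q_I\mid s(h)=t(g')\}$, with inverse $(h,g')\mapsto(hg',g')$.
It identifies $\gamma_I$ with the pullback of $Q_I\to M_I$ along $s:\cG|_{M_I}\to M_I$.
\end{proof}

\subsection{The descending induction}

\begin{proposition}\label{pro:induction}
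There are analytic structures on all the $P_I$ and $Q_I$, $I\in\cN$, such that for each $I$:
\begin{enumerate}[(a)]
\item the actions of $K_I$ and the map $q_I$ are analytic;
\item the maps $P_J\to P_I$ and $Q_J\to Q_I$ are analytic whenever $I\subsetneq J\in\cN$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on the finite number of members of $\cN$ which strictly contain $I$. This number decreases when $I$ is enlarged.
So we may assume that the structures have been chosen, and that (a) and (b) hold, for every $J\in\cN$ with $J\supsetneq I$.

For each such $J$, Lemma \ref{lem:atlas}(2) and (Q2) give an analytic structure on the image of $P_J\to P_I$. By (Q1) the group $K_I$ acts analytically on this image.
Suppose that the images of $P_J$ and $P_{J'}$ meet. Then $J\cup J'\in\cN$, and their intersection is the image of the submersion $P_{J\cup J'}\to P_I$.
This submersion factors through analytic maps to $P_J$ and to $P_{J'}$, so it is analytic for both structures. By (Q1) the two structures agree on the intersection.

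We have thus defined an invariant analytic structure on the union $P_I'\subset P_I$ of these images, which is an invariant open subset, possibly empty.
In the same way we obtain one on the corresponding subset $Q_I'\subset Q_I$. The map $q_I:Q_I'\to P_I'$ is analytic by (Q1), since it is covered by the analytic maps $q_J$.

Now apply Proposition \ref{pro:extension} twice, with $K=K_I$. First apply it to the map from $P_I$ to a point, to extend the structure from $P_I'$ to $P_I$.
Then apply it to $q_I$, to extend the structure from $Q_I'$ to $Q_I$. This gives (a), and (b) holds by construction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

It remains to read off the groupoid from its atlas.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix analytic structures as in Proposition \ref{pro:induction}. Since $q_I$ is an analytic submersion, $R_I$ is an analytic $K_I$-submanifold of $Q_I\times Q_I$.
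By (Q2), the principal bundles
\[t:Q_{\{i\}}\to M_i,\qquad \gamma_{\{i\}}:R_{\{i\}}\to\cG|_{M_i}\]
induce analytic structures on the open sets $M_i$ and $\cG|_{M_i}$. These sets cover $M$ and $\cG$, because the $M_i$ are saturated.
Suppose that $M_i$ meets $M_j$, and let $I=\{i,j\}$. The surjective submersions $Q_I\to M_I$ and $R_I\to\cG|_{M_I}$ factor through analytic maps to $Q_{\{i\}}$ and $R_{\{i\}}$,
and likewise for $j$. By (Q1) the structures induced by $i$ and by $j$ agree on the overlaps. Hence we have analytic structures on $M$ and on $\cG$.

We check the structure maps over a fixed $M_i$, writing $Q$, $P$ and $\gamma$ for $Q_{\{i\}}$, $P_{\{i\}}$ and $\gamma_{\{i\}}$.
Here $\gamma(g,g')=g\,g'^{-1}$, so
\[t(\gamma(g,g'))=t(g),\qquad s(\gamma(g,g'))=t(g'),\]
\[1_{t(g)}=\gamma(g,g),\qquad \gamma(g,g')^{-1}=\gamma(g',g).\]
By (Q1) the target, the source, the unit map and the inversion are analytic. In particular the manifold $\cG^{(2)}$ of composable pairs is an analytic submanifold of $\cG\times\cG$.
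The analytic map
\[Q\times_PQ\times_PQ\to(\cG|_{M_i})^{(2)},\qquad (g,g',g'')\mapsto\big(\gamma(g,g'),\gamma(g',g'')\big),\]
is a surjective submersion: as in Lemma \ref{lem:atlas}(3), it is the pullback of $Q\to M_i$ along $(h,h')\mapsto s(h')$.
Its composition with the multiplication is the analytic map $(g,g',g'')\mapsto\gamma(g,g'')$. By (Q1) the multiplication is analytic.
\end{proof}

\begin{remark}(Prescribed structures)
The slices, the actions of the groups $K_i$ and the isomorphisms $K_i\ltimes\Sigma_i\cong\cG|_{\Sigma_i}$ are chosen once, in the smooth category, and are never modified.
The analytic structure is adapted to them. The method of \cite{MT} addresses the further question of adapting a linearization to an analytic structure given in advance,
through the analyticity of the limit of Zung's iteration. We neither use nor reprove that statement.
\end{remark}

\end{document}
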